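\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\E}{E}
\def\Mk{\Bbbk} \def\mA{\mathbb A} \def\mP{\mathbb P}
\def\fD{\mathbf d} \def\fE{\mathbf e}
\def\kB{\mathcal B} \def\kC{\mathcal C} \def\kE{\mathcal E}
\def\kO{\mathcal O} \def\kP{\mathcal P} \def\kS{\mathcal S}
\def\kX{\mathcal X} \def\kY{\mathcal Y} \def\kZ{\mathcal Z}

\begin{document}

\title[Fields of invariants]{Fields of invariants of matrix problems and moduli of sheaves on rational surfaces}
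\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 14E08, 14J60}
\keywords{Bimodule problems, generic decomposition, rationality, moduli spaces}

\begin{abstract}
We describe the field of rational invariants of an arbitrary bimodule matrix problem in an arbitrary dimension. It is purely transcendental over a free compositum of fields of invariants of pairs of matrices. The sizes of these matrices are the greatest common divisors of the terms of the generic decomposition. In particular, the field is rational if these divisors are at most~4. This extends Schofield's theorem on quivers \cite{s1} to partially ordered sets and to projective presentations over all finite dimensional algebras. The same reduction classifies birationally the moduli spaces of stable sheaves of every positive rank on a rational surface, for polarizations satisfying Walter's condition.
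\end{abstract}

\maketitle

\section{Preliminaries and the Main Theorem}\label{s1}

Fix an algebraically closed field $\Mk$ of any characteristic, a finite dimensional $\Mk$-algebra $\Lambda$ and a finite dimensional $\Lambda$-bimodule $U$. Let $P_1,\dots,P_n$ be the indecomposable projective right $\Lambda$-modules. A \emph{dimension} is a vector $\fD\in\mathbb N^n$. Put
$$
 P_\fD=\bigoplus_i\fD(i)P_i,\qquad \El_\fD=\Hom_\Lambda(P_\fD,P_\fD\otimes_\Lambda U).
$$
For $u\in\El_\fD$ and $v\in\El_\fE$, write $\Hom(u,v)$ and $\E(u,v)$ for the kernel and the cokernel of the linear map
\begin{equation}\label{e1}
 \Hom_\Lambda(P_\fD,P_\fE)\to\Hom_\Lambda(P_\fD,P_\fE\otimes_\Lambda U),\qquad
 \phi\mapsto v\phi-(\phi\otimes1)u.
\end{equation}
With these morphisms the elements of all the spaces $\El_\fD$ form a Krull--Schmidt category. The space $\El_\fD$ is a bimodule over $A_\fD=\End P_\fD$, and its isomorphism classes are the orbits of $G_\fD=A_\fD^\times$ acting by conjugation. Our subject is the field
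$$
 K_\fD=\Mk(\El_\fD)^{G_\fD}.
$$

A semisimple $\Lambda$ gives the representations of a quiver. The product of $\Mk$ and an incidence algebra, with its natural bimodule, gives the matrix representations of a poset \cite{nr}. The choice $\Lambda=\Gamma\times\Gamma$, $U=\Gamma$ gives the maps between projective modules over an algebra $\Gamma$. Finally, $P_\fD=\Lambda$ gives the action of $\Lambda^\times$ on an arbitrary bimodule, for instance that of a parabolic subgroup of $\GL_n$ on its nilradical.

The following fact is standard; see \cite{kac} for quivers and \cite{df} for presentations.

\begin{proposition}\label{11}
There is a decomposition $\fD=\fD_1+\dots+\fD_s$, unique up to order, such that a general element of $\El_\fD$ is a direct sum of indecomposables of dimensions $\fD_1,\dots,\fD_s$. The map $G_\fD\times\prod_j\El_{\fD_j}\to\El_\fD$ is dominant, and a general element of each $\El_{\fD_j}$ is indecomposable.
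\end{proposition}
\begin{proof}
The dimensions of the indecomposable summands divide $\El_\fD$ into finitely many constructible sets. Exactly one of them contains a dense open set, and the corresponding map is dominant. Hence a general sum $u_1\oplus\dots\oplus u_s$ has just $s$ indecomposable summands.
\end{proof}

\begin{definition}\label{12}
\begin{enumerate}
\item The decomposition in Proposition~\ref{11} is the \emph{generic decomposition} of $\fD$. If $s=1$, we call $\fD$ \emph{generically indecomposable}.
\item We write $\gcd\fD$ for the greatest common divisor of the numbers $\fD(i)$.
\item For $h\ge2$ put $C_h=\Mk(\Mat_h\times\Mat_h)^{\GL_h}$, the action being simultaneous conjugation. Put $C_1=\Mk$.
\item A field extension is \emph{rational} if it is purely transcendental.
\end{enumerate}
\end{definition}

The field $C_h$ is rational over $\Mk$ for $h\le4$ \cite{pr,f1,f2}. Its rationality for larger $h$ is a classical problem, which we do not address. For quivers, Schofield reduced all other dimensions to this problem.

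\begin{theorem}[\cite{s1}]\label{13}
If $\Lambda$ is semisimple and $\fD$ is generically indecomposable, then $K_\fD$ is rational over a subfield isomorphic to $C_h$, where $h=\gcd\fD$.
\end{theorem}

We show that no hypothesis on $\Lambda$ is needed.

\begin{theorem}[Main Theorem]\label{main}
Let $\Lambda$ and $U$ be arbitrary. Let $\fD=\fD_1+\dots+\fD_s$ be the generic decomposition of a dimension $\fD$, and put $h_j=\gcd\fD_j$.
\begin{enumerate}
\item The field $K_\fD$ is rational over a subfield isomorphic to the field of fractions of $C_{h_1}\otimes\dots\otimes C_{h_s}$. In particular, it is rational over $\Mk$ if all $h_j\le4$.
\item If $h_j\ge2$, then $\fD_j$ occurs only once in the generic decomposition, and $K_{\fD_j}$ has transcendence degree at least $h_j^2+1$.
\end{enumerate}
\end{theorem}

Consequences for module varieties and for sheaves on plane curves are given in Section~\ref{s4}. The proof also applies to sheaves on rational surfaces. Every smooth projective rational surface other than $\mP^2$ has a morphism to $\mP^1$ with general fibre $\mP^1$.

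\begin{theorem}\label{surf}
Let $X$ be a smooth projective surface and $p:X\to\mP^1$ a morphism with general fibre $F\simeq\mP^1$. Let $H$ be an ample divisor with $H\cdot(K_X+F)<0$. Let $v\in K_0(X)$ have positive rank, and let $h$ be the greatest integer dividing $v$ in $K_0(X)$. Then the function field of every irreducible component of the moduli space of $H$-stable sheaves of class $v$ is rational over a subfield isomorphic to $C_h$. In particular, the component is rational if $h\le4$.
\end{theorem}

The condition on $H$ is the one under which Walter \cite{wa} proved that these spaces are irreducible. The corresponding result for $\mP^2$ is due to Schofield \cite{s2}. Costa and Mir\'o-Roig \cite{cm} proved rationality on rational surfaces in rank two with large $c_2$. Theorem~\ref{surf} covers all ranks and Chern classes.

The proof of Theorem~\ref{13} in \cite{s1} controls morphisms between general representations by the Euler form. In our setting $G_\fD$ need not be reductive, and a general indecomposable can have many nilpotent endomorphisms. We use instead a generic version of the reduction algorithm for matrix problems \cite{kr,dr}, and follow the birational type through each step. Theorem~\ref{13} is not used, so it receives a new proof. The use of stacks and weights in rationality questions is taken from \cite{ks,ho}.

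\section{Blocks and bimodules}\label{s2}

A \emph{stack} will be a smooth irreducible algebraic stack, locally of finite type over $\Mk$, with affine diagonal. We replace stacks by dense open substacks without mention. Thus coherent sheaves are vector bundles, and maps between them have constant rank. They form an abelian category in which every object has finite length.

We need two standard facts. First, a stack $\kX$ is, after shrinking, a gerbe over a variety \cite[Tag 06RC]{st}. We denote the function field of this variety by $\Mk(\kX)$; for $\kX=[Y/G]$ it is $\Mk(Y)^G$. Second, if $\kX\to\kZ$ is a gerbe, a bundle on $\kX$ descends to $\kZ$ whenever the relative inertia acts trivially on it. Consequently:
\begin{equation}\label{e2}
 \text{a bundle on which the inertia group acts trivially is trivial.}
\end{equation}

\begin{definition}\label{21}
\begin{enumerate}
\item A \emph{linear stack} is a stack $\kX$ with a bundle of algebras $\kE$ and an identification of its inertia group with $\kE^\times$. A bundle has \emph{weight} $w$ if each nonzero scalar $\lambda$ acts on it as $\lambda^w$. On a product of linear stacks there is one weight for each factor.
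\item A \emph{bimodule} on $\kX$ is a bundle $N$ with an $\kE$-bimodule structure, on which every $g\in\kE^\times$ acts by $x\mapsto gxg^{-1}$.
\item An \emph{affine bimodule} is the fibre $T=q^{-1}(1)$ of an epimorphism of bimodules $q:\tilde N\to\kE$. Its \emph{direction} is $N=\ker q$.
\item A \emph{nilpotent extension} of linear stacks $(\kX,\kE)\to(\kZ,\kS)$ is a gerbe $\pi:\kX\to\kZ$ with an epimorphism of algebras $\kE\to\pi^*\kS$ which has nilpotent kernel and induces the map of inertia groups.
\end{enumerate}
\end{definition}

The total space of an affine bimodule $T$ is a linear stack, whose algebra at $t$ is $\{a\in\kE\mid at=ta\}$. A bimodule $N$ is an affine bimodule, with $\tilde N=N\oplus\kE$. For example,
$$
 \kX_\fD=[\El_\fD/G_\fD]
$$
is the total space of a bimodule on $(BG_\fD,A_\fD)$, and its algebra at $u$ is $\End u$.

Let $N'\subseteq N$ be a subbimodule. Then $T/N'$ is an affine bimodule with direction $N/N'$, and $T$ is an affine bimodule on $T/N'$ with direction $N'$. To see the latter, let $\kE'$ be the centralizer of $\bar t\in T/N'$. The preimage of $\kE'\bar t$ in $\tilde N$ maps onto $\kE'$ with kernel $N'$, and its fibre over $1$ is the preimage of $\bar t$ in $T$.

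Nilpotent extensions are closed under composition and preserve function fields. If an affine bimodule is pulled back along a nilpotent extension, the two total spaces again form a nilpotent extension.

We now introduce the stacks to which everything will be reduced. Let $\kB_m$ be the open substack of $[\Mat_m/\GL_m]$ where the matrix $x$ has distinct eigenvalues. Its tautological bundle $V$ satisfies
$$
 \End V=D\oplus O,\qquad D=\Mk[x],\quad O=[x,\End V].
$$
In an eigenbasis, $D$ consists of the diagonal matrices and $O$ of the matrices with zero diagonal. Let $\kC_m$ be the total space of $O$, so that $\kC_1=\kB_1$. A general point of $\kC_m$ has only scalar automorphisms.

\begin{definition}\label{22}
A \emph{block of rank} $m$ is a linear stack $(\kZ,\kS)$ of one of the following types, where $r\ge0$:
\begin{itemize}
\item[(I)] $\kZ=B\GL_m$ and $\kS=\End V$;
\item[(II)] $\kZ$ is the total space of $D^{\oplus r}$ on $\kB_m$ and $\kS=D$;
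\item[(III)] $\kZ=\kC_m\times\mA^r$ with $m\ge2$, and $\kS$ consists of the scalars.
\end{itemize}
A \emph{standard stack} is a finite product of blocks.
\end{definition}

Every block carries the tautological bundle $V$, of rank $m$ and weight $1$, which is a faithful $\kS$-module. Note that $\kC_1\times\mA^r$ is a block of type II.

The function field of a block of type I is $\Mk$. That of a block of type II is rational: the matrix $x$ is described by its characteristic polynomial, and an element of $D$ by a polynomial in $x$ of degree less than $m$. For $m\ge2$ put $L_m=\Mk(\kC_m)$. The stack $[\Mat_m^2/\GL_m]$ is generically the total space of $D$ on $\kC_m$. Hence \eqref{e2} gives
\begin{equation}\label{e3}
 C_m\simeq L_m(t_1,\dots,t_m),\qquad \operatorname{tr.deg}L_m=m^2-m+1.
\end{equation}

\begin{lemma}\label{23}
Consider a product $\prod_i\kY_i$ in which each $\kY_i$ is either a block of rank $m_i$ or a stack $\kX_\fD$ with $\gcd\fD=m_i$. If a bundle on this product has weight $\pm1$ for every factor with $i\in I$, then its rank is divisible by $\prod_{i\in I}m_i$.
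\end{lemma}
\begin{proof}
Each $\kY_i$ receives a dominant rational map, compatible with scalars, from a stack $[Z_i/G_i]$ of the following kind. The group $G_i$ is a product of general linear groups whose sizes have greatest common divisor $m_i$, and $Z_i$ is a $G_i$-module on which the scalars act trivially. For $\kX_\fD$, restrict the action to a Levi subgroup of $G_\fD$. For a block, use the projections of $\End V$ onto $D$ and $O$. So we may work on $[Z/G]$, where $Z=\prod Z_i$ and $G=\prod G_i$.

Extend the bundle to an equivariant coherent sheaf on $Z$, and keep the direct summand with the prescribed weights. Resolve it by sheaves $W\otimes\kO_Z$, where the $W$ are finite dimensional $G$-modules with the same weights. Some syzygy is locally free, and its fibre at $0$ is again such a module. So it suffices to prove the divisibility for the dimension of a simple $G$-module with these weights.

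Such a module is a tensor product of simple $G_i$-modules $W_i$. The character $\det W_i$ is a product of powers of the determinants of the factors of $G_i$, so its weight is divisible by $m_i$. For $i\in I$ this weight is $\pm\dim W_i$.
\end{proof}

\begin{lemma}\label{24}
Let $\kZ=\prod\kZ_i$ be a standard stack. Every affine bimodule on $\kZ$ is isomorphic to its direction. Every bimodule on $\kZ$ is a direct sum of simple bimodules from the following list:
\begin{enumerate}
\item $\End V_i$, where $\kZ_i$ is of type \emph{I};
\item $D_i$ or a nonzero $O_i$, where $\kZ_i$ is of type \emph{II};
\item $\kS_i$, where $\kZ_i$ is of type \emph{III};
\item $\Hom(V_j,V_i)$, where $i\ne j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inertia acts trivially on the bundle of bimodule homomorphisms between two bimodules. By \eqref{e2}, this bundle is trivial. The fibres of $\kS$ are semisimple, so an epimorphism of bimodules $N\to N''$ induces an epimorphism from the bundle of homomorphisms $N''\to N$ to the bundle of endomorphisms of $N''$. Both bundles being trivial, the identity lifts. Thus all epimorphisms split. Applied to $\tilde N\to\kS$, this proves the first assertion.

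Every simple bimodule over a fibre of $\kS$ occurs in the corresponding fibre of $\End(\bigoplus V_i)$. By the same triviality, every simple bimodule on $\kZ$ is a summand of some $\Hom(V_j,V_i)$.

If $i\ne j$, Lemma~\ref{23} shows that a nonzero summand of $\Hom(V_j,V_i)$ has full rank. Let $i=j$. In type I the fibres of $\End V_i$ are simple. In type III the bimodule $\End V_i$ is a sum of copies of $\kS_i$, by \eqref{e2}. In type II the fibres of $D_i$ and $O_i$ are sums of pairwise nonisomorphic one-dimensional bimodules. These are indexed by the eigenvalues and by the ordered pairs of distinct eigenvalues, respectively. The monodromy is the full symmetric group, which is transitive on both sets. Hence $D_i$ and $O_i$ have no nonzero proper subbimodules.
\end{proof}

\section{Reduction}\label{s3}

We begin with the problem of a matrix and a subspace. The Euclidean algorithm used below is the one that computes the index of a maximal parabolic subalgebra \cite{el}. It also appears in the self-reproducing matrix problems of \cite{bd}. A related birational reduction of Grassmannians was found by Florence \cite{fl}.

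\begin{lemma}\label{31}
Let $0<a<m$ and $h=\gcd(a,m)$. The bundle of $a$-dimensional subspaces of $V$ over $\kB_m$ is birationally equivalent to $\kC_h\times\mA^r$ for some $r$, by an equivalence preserving scalars.
\end{lemma}
\begin{proof}
Put $b=m-a$. Fix a subspace $W\subseteq\Mk^m$ of dimension $a$. Let $\mathfrak p$ be the algebra of matrices preserving $W$, and let $\mathfrak n=\Hom(\Mk^m/W,W)$. Our stack is open in $[\Mat_m/\mathfrak p^\times]$, which is an affine bimodule on
$$
 \kP(a,b)=[(\Mat_m/\mathfrak n)/\mathfrak p^\times].
$$
A point of $\Mat_m/\mathfrak n$ consists of three blocks $x_{11},x_{21},x_{22}$. For $\phi\in\mathfrak n$, the element $1+\phi$ acts by
$$
 x_{11}\mapsto x_{11}+\phi x_{21},\qquad x_{21}\mapsto x_{21},\qquad x_{22}\mapsto x_{22}-x_{21}\phi.
$$

Suppose that $a\le b$. Generically $x_{21}$ is injective; let $W'\subseteq\Mk^b$ be its image. We can make $x_{11}=0$, and the elements $\phi$ that keep this normalization are those vanishing on $W'$. They act freely, adding to $x_{22}$ an arbitrary element of $\Hom(\Mk^b/W',W')$. So $\kP(a,b)$ is birationally equivalent to $\kP(a,b-a)$.

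Suppose that $a>b$. Generically $x_{21}$ is surjective; let $W'$ be its kernel. We can make $x_{22}=0$. The remaining $\phi$ act freely, adding to $x_{11}$ an arbitrary element of $\Hom(W/W',W')$. So $\kP(a,b)$ is birationally equivalent to $\kP(a-b,b)$.

In both cases the isomorphism of automorphism groups is given by projection to a diagonal block, so it comes from an isomorphism of algebras. Repeating these steps, we identify the linear stack $\kP(a,b)$ with $\kB_h$. By Lemma~\ref{24}, our stack is therefore the total space of some $D^{\oplus c}\oplus O^{\oplus e}$ on $\kB_h$.

A general pair consisting of a matrix and a subspace has only scalar automorphisms. Indeed, an automorphism is diagonal in an eigenbasis of the matrix, and all Pl\"ucker coordinates of the subspace in this basis are nonzero. Hence $e\ge1$ if $h\ge2$. Thus the stack is the total space of a bundle of weight $0$ on $\kC_h$, and \eqref{e2} applies.
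\end{proof}

\begin{definition}\label{32}
A linear stack is \emph{reducible of index} $h$ if it is a nilpotent extension of a standard stack whose block ranks have greatest common divisor $h$.
\end{definition}

A product of reducible stacks is reducible, and its index is the greatest common divisor of their indices. The next proposition is the main step of the paper.

\begin{proposition}\label{33}
If $\kX$ is reducible of index $h$, so is the total space of every affine bimodule $T$ on $\kX$.
\end{proposition}
\begin{proof}
We use induction on the rank of the direction $N$ of $T$. By the factorization $T\to T/N'\to\kX$, with $N'$ a maximal subbimodule, it is enough to treat a simple $N$.

Let $(\kX,\kE)\to(\kZ,\kS)$ be the given nilpotent extension, and let $J$ be the kernel of the map of algebras. Since $J$ is nilpotent and $N$ is simple, $JN=NJ=0$. Hence the map
$$
 \delta:J\to N,\qquad \delta(y)=yt-ty,
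$$
does not depend on $t\in T$. It is a homomorphism of bimodules, since
$$
 \delta(ay)=a\delta(y)+(at-ta)y=a\delta(y)\qquad(a\in\kE),
$$
and likewise on the right. So $\delta$ is surjective or zero.

Suppose that $\delta$ is surjective. The element $1+y$ acts on a fibre of $T$ as translation by $\delta(y)$, so $1+J$ acts transitively. Therefore $T\to\kZ$ is a gerbe. Every $a\in\kE$ can be corrected by an element of $J$ so that it commutes with $t$. Hence the centralizer of $t$ maps onto $\kS$, and $T\to\kZ$ is a nilpotent extension.

Suppose that $\delta=0$. Then $J\tilde N=Jt=tJ=\tilde NJ$ maps isomorphically onto $J$. So $\tilde N/J\tilde N$ is an extension of $\kE/J$ by $N$, and its fibre over $1$ is $T$. The group $1+J$ acts trivially on it, so it descends to $\kZ$. Thus $T$ is a nilpotent extension of an affine bimodule on $\kZ$.

We may now assume that $\kX=\kZ$ and that $T$ is one of the bimodules listed in Lemma~\ref{24}. The blocks that do not occur in $T$ are unchanged, and we omit them.

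\medskip
{\bf Case 1}. $T$ involves one block, of rank $m$.

The bimodule $\End V$ turns $B\GL_m$ into $\kB_m$. The bimodule $D$ in type II and the bimodule $\kS$ in type III increase $r$ by one. The bimodule $O$ turns a block of type II into the total space of $D^{\oplus r}$ on $\kC_m$, which is a block of type III by \eqref{e2}. The rank is always preserved.

\medskip
In the remaining cases $T$ consists of the maps, in one of the two directions, between the tautological bundles $V_1,V_2$ of two blocks $\kZ_1,\kZ_2$. Number the blocks so that their ranks satisfy $m_1\ge m_2$. If the ranks are equal and some block is of type I, take it as $\kZ_1$. A general map has rank $m_2$.

\medskip
{\bf Case 2}. $\kZ_1$ is of type I.

Retain the point of $\kZ_2$, together with the cokernel of the map if it is injective, or its kernel if it is surjective. This defines a gerbe
$$
 T\to\kZ_2\times B\GL_{m_1-m_2},
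$$
where the last factor is omitted if $m_1=m_2$. The map of algebras is surjective, and its kernel has square zero. So this is a nilpotent extension. Moreover, $\gcd(m_2,m_1-m_2)=\gcd(m_1,m_2)$.

\medskip
{\bf Case 3}. $\kZ_1$ is not of type I.

Every block of rank $m$ is obtained from $B\GL_m$ by successively taking total spaces of bundles of weight $0$. For $\kZ_1$ the first step gives $\kB_{m_1}$.

If $m_1>m_2$, the general map identifies $V_2$ with a subspace or a quotient of $V_1$. Let $\kY$ be the corresponding Grassmann bundle over $\kB_{m_1}$. If $m_1=m_2$, the map identifies $V_2$ with $V_1$, and neither block is of type I. Then $V_1$ carries two general endomorphisms. Retaining the first one and the $O$-component of the second, we obtain $\kY=\kC_{m_1}$.

In both situations $\kY$ is birationally $\kC_g\times\mA^r$ with $g=\gcd(m_1,m_2)$; in the first this is Lemma~\ref{31}. The stack $T$ is obtained from $\kY$ by adding the remaining data of the two blocks, that is, by successively taking total spaces of bundles of weight $0$. A general point of $\kY$ has only scalar automorphisms, so these bundles are trivial by \eqref{e2}. Hence $T$ is a block $\kC_g\times\mA^{r'}$ of rank $g$.
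\end{proof}

\section{Fields of invariants}\label{s4}

We now prove the Main Theorem. The stack $BG_\fD$ is a nilpotent extension of $\prod_iB\GL_{\fD(i)}$. By Proposition~\ref{33}, there is a nilpotent extension $\kX_\fD\to\kZ$ with $\kZ$ standard, and $K_\fD=\Mk(\kZ)$. We first determine the blocks of type III.

\begin{lemma}\label{41}
The blocks of type \emph{III} of $\kZ$ correspond bijectively to the indices $j$ with $h_j\ge2$, and the block corresponding to $j$ has rank $h_j$. For such an index, $\fD_j$ occurs only once in the generic decomposition.
\end{lemma}
\begin{proof}
Pull everything back along the dominant map $\prod_j\kX_{\fD_j}\to\kX_\fD$ given by direct sum. The projection $\varepsilon_j$ onto the $j$-th summand maps to a primitive idempotent of $\kS$. This idempotent belongs to one block $b(j)$, which is constant because the product is irreducible. The unit of a block of type III is primitive, so such a block equals $b(j)$ for exactly one $j$.

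The bundle $\varepsilon_jV_{b(j)}$ has weight $1$ for the factor $\kX_{\fD_j}$. By Lemma~\ref{23}, its rank is divisible by $h_j$. If $b(j)$ is of type I or II, this rank is $1$, so $h_j=1$. If $b(j)$ is of type III and of rank $m$, then $h_j$ divides $m$.

In the latter case consider the simple $A_\fD$-module associated with $P_i$, of dimension $\fD(i)$, as a bundle $W$ on $\kX_\fD$. The bundle $\bigoplus_cJ^cW/J^{c+1}W$ descends to $\kZ$. The summand cut out by the unit of $b(j)$ has rank $\fD_j(i)$ and weight $1$ for this block. By Lemma~\ref{23}, $m$ divides $\fD_j(i)$ for every $i$. Thus $m=h_j$.

Finally, if $\fD_j=\fD_l$, exchanging the two factors does not change the direct sum, but it exchanges $\varepsilon_j$ and $\varepsilon_l$. Hence $b(j)=b(l)$. In type III this forces $j=l$.
\end{proof}

It follows that
\begin{equation}\label{e4}
 K_\fD\simeq\operatorname{Frac}\Bigl(\bigotimes_{h_j\ge2}L_{h_j}\Bigr)(t_1,\dots,t_r)
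\end{equation}
for some $r$. To replace $L_h$ by $C_h$ we need enough variables.

\begin{lemma}\label{42}
Let $\fE$ be generically indecomposable, with $h=\gcd\fE\ge2$. Then $\dim\E(u,u)\ge h^2+1$ for every $u\in\El_\fE$.
\end{lemma}
\begin{proof}
Let $(v,w)$ be a general pair in $\El_\fE\times\El_\fE$. If $\E(v,w)=0$, then also $\E(w,v)=0$ by symmetry. In this case the map $G_{2\fE}\times\El_\fE\times\El_\fE\to\El_{2\fE}$ has surjective differential at $(1,v,w)$. So it is dominant, and the generic decomposition of $2\fE$ is $\fE+\fE$, contrary to Lemma~\ref{41}. Thus $\E(v,w)\ne0$. These spaces form a bundle of weights $(-1,1)$ on $\kX_\fE\times\kX_\fE$, so $\dim\E(v,w)\ge h^2$ by Lemma~\ref{23}.

The rank of the map \eqref{e1} at $(u,u)$ is at most its generic rank. If the two were equal, the kernels would form a vector bundle near $(u,u)$. The identity of $u$ would extend to a local section, and two general elements of $\El_\fE$ would be isomorphic. This is impossible, because $K_\fE\ne\Mk$ by \eqref{e4}. Hence $\dim\E(u,u)>\dim\E(v,w)$.
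\end{proof}

The transcendence degree of $K_\fD$ is the codimension of a general orbit. For a general $u=\bigoplus u_j$ this codimension is
$$
 \dim\E(u,u)\ge\sum_j\dim\E(u_j,u_j)\ge\sum_{h_j\ge2}(h_j^2+1).
$$
Comparing with \eqref{e3}, we get $r\ge\sum_{h_j\ge2}h_j$ in \eqref{e4}. Adjoining $h_j$ of the variables to each $L_{h_j}$ gives $C_{h_j}$, which proves part (1) of the Main Theorem. Part (2) follows from Lemmas~\ref{41} and~\ref{42}. \qed

\medskip
The theorem passes from presentations to the objects they present, by the following observation. Suppose that two irreducible varieties with group actions have rational maps in both directions, inducing mutually inverse bijections on general orbits. Then pullback identifies their fields of invariants. Below, one map takes the cokernel and chooses a basis. The other chooses a presentation of the generic object over the function field.

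An irreducible component $Z$ of a module variety of an algebra $\Gamma$ is \emph{strongly reduced} if the orbit of its general module $M$ has codimension $\dim\Hom(M,\tau M)$ in $Z$. By \cite{pl}, these are exactly the components whose general module is the cokernel of a general map between two fixed projective modules.

\begin{corollary}\label{43}
Let $Z$ be a strongly reduced component whose general module $M$ is indecomposable. Let $h$ be the greatest common divisor of the multiplicities of the indecomposable projectives in the two terms of the minimal presentation of $M$. Then the field of rational invariants of $Z$ is rational over a subfield isomorphic to $C_h$.
\end{corollary}
\begin{proof}
Two presentations with the same terms are isomorphic exactly when their cokernels are. The general presentation is the sum of the minimal presentation of $M$, which is indecomposable, and of summands $P_i\to0$ or $P_i\xrightarrow{\sim}P_i$. The dimensions of the latter have greatest common divisor $1$. Apply Theorem~\ref{main}.
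\end{proof}

A component containing a module of projective dimension at most one is strongly reduced. Over a quasitilted algebra, every indecomposable has projective or injective dimension at most one \cite{hrs}. So Corollary~\ref{43} and its dual cover every component with indecomposable general module over every quasitilted algebra, tame or wild.

\begin{corollary}\label{44}
Every component of the moduli space of stable one-dimensional sheaves on $\mP^2$ of degree $m$ and Euler characteristic $\chi$ is rational if $\gcd(m,\chi)\le4$.
\end{corollary}
\begin{proof}
A general sheaf of the component has a minimal resolution $0\to F_1\to F_0\to E\to0$ by fixed sums of line bundles. The cokernel map from the irreducible space $\Hom(F_1,F_0)$ dominates the component, and its general fibres are orbits. This space is a bimodule over $\End F_0\times\End F_1$, and its general element is indecomposable. The coordinates of its dimension are the multiplicities of the line bundles. Since $m$ and $\chi$ are integral linear combinations of these multiplicities, their greatest common divisor divides $\gcd(m,\chi)$.
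\end{proof}

\section{Sheaves on rational surfaces}\label{s5}

This section proves Theorem~\ref{surf}. The description of general sheaves follows Walter's method \cite{wa}, and Proposition~\ref{33} converts it into a birational classification.

A torsion free sheaf $E$ on $X$ is \emph{prioritary} if $\Hom(E,E(K_X+F))=0$. If $H\cdot(K_X+F)<0$, comparison of slopes shows that every $H$-stable sheaf is prioritary. For a prioritary sheaf, Serre duality gives
$$
 \Ext^2(E,E)=0,\qquad \Ext^2(E,E(-C))=0
$$
for every component $C\simeq\mP^1$ of a fibre of $p$. Hence the stack of prioritary sheaves is smooth, and restriction to $C$ is a smooth morphism to the stack $\Coh(C)$ of coherent sheaves on $C$. We regard these stacks as linear, with the algebra $\End E$.

A general sheaf of a given class on $\mP^1$ is either a balanced bundle $\kO(c)^{a}\oplus\kO(c+1)^{b}$ or the structure sheaf of $m$ distinct points. So a component of $\Coh(\mP^1)$ is generically either a nilpotent extension of $B\GL_a\times B\GL_b$ or the stack $\kB_m$. It is reducible, and its index is the greatest integer dividing the class. For the zero class we take the empty product, of index $0$.

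\begin{lemma}\label{51}
Every component of the stack of prioritary sheaves of class $v$ on $X$ is reducible of index $h$, where $h$ is the greatest integer dividing $v$.
\end{lemma}
\begin{proof}
Let $r$ be the rank of $v$. The assertion is unchanged by twisting with a line bundle.

\medskip
{\bf Case 1}. $X=\mP^1\times\mP^1$ and $p$ is the first projection.

Let $\kO(1)$ come from the second factor. After a twist, the degree of $v$ on a fibre is $-b$ with $0\le b<r$. A general $E$ restricts to $\kO^{r-b}\oplus\kO(-1)^b$ on a general fibre. Hence the torsion free sheaf $p_*E(-1)$ is zero.

Let $G$ be a sheaf on $\mP^1$ of rank $r$ and degree $-b$ with $H^1(G)\ne0$. Then $h^0(G)\ge2$, and the locally free part $G_0$ of $G$ has a summand $\kO(-c)$ with $c\ge2$. The sheaves with this locally free part form a locus of codimension
$$
 \dim\Ext^1(G,G_0)\ge\dim\Ext^1(G,\kO(-c))=h^0(G(c-2))\ge2.
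$$
Restriction to each fibre is smooth, and the fibres form a one-dimensional family. So a general $E$ has no such restriction, and $R^1p_*E=0$.

The resolution of the diagonal of $\mP^1$ now gives a canonical exact sequence
$$
 0\to p^*A\to E\to (p^*B)(-1)\to0,\qquad A=p_*E,\quad B=R^1p_*E(-1).
$$
Conversely, $A$ and $B$ are recovered from any such extension by these formulas, also in families. So our component is generically the stack of these extensions. We have
$$
 \Ext^i((p^*B)(-1),p^*A)=\Ext^i(B,A)^{\oplus2},
$$
which vanishes for $i\ge2$. Hence the stack of extensions is smooth over $\Coh(\mP^1)\times\Coh(\mP^1)$. Generically it is a nilpotent extension of the total space of the bimodule $\Ext^1(B,A)^{\oplus2}$; the kernel of the map of algebras is $\Hom(B,A)^{\oplus2}$. Since $([A],[B])$ are the coordinates of $v$ in $K_0(X)=K_0(\mP^1)^{\oplus2}$, Proposition~\ref{33} gives the assertion.

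\medskip
{\bf Case 2}. $\pi:X\to X_0$ is the blow-up of a point $x$, compatible with the maps to $\mP^1$, and the lemma holds for $X_0$.

Let $C$ be the exceptional curve. A general $E$ has balanced restriction to $C$. After a twist by a multiple of $C$, this restriction is $\kO^{r-a}\oplus\kO(-1)^a$ with $0\le a<r$. The kernel of the canonical epimorphism $E\to\kO_C(-1)^a$ is trivial along $C$. So there is an exact sequence
$$
 0\to\pi^*E_0\to E\to\kO_C(-1)^a\to0,
$$
where $E_0$ is torsion free and locally free at $x$.

The sheaf $E$ is recovered as the preimage in $(\pi^*E_0)(C)$ of $W\otimes\kO_C(C)$, for a unique $a$-dimensional subspace $W$ of the fibre $E_0|_x$. Every such subspace gives a sheaf with the stated restriction to $C$. These constructions are mutually inverse in families.

The sheaf $E_0$ is prioritary. Indeed, $K_X=\pi^*K_{X_0}+C$, so a nonzero map $E_0\to E_0(K_{X_0}+F)$ would give a nonzero composite
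$$
 E\subseteq(\pi^*E_0)(C)\to(\pi^*E_0)(K_X+F)\subseteq E(K_X+F).
$$
Thus our component is generically a Grassmann bundle over a component $\kX_0$ of the stack of prioritary sheaves on $X_0$. This Grassmann bundle is open in the total space of the bimodule $\Hom(\Mk^a,E_0|_x)$ on $\kX_0\times B\GL_a$. Finally, $K_0(X)=\pi^*K_0(X_0)\oplus\mathbb Z[\kO_C(-1)]$, and $v$ has coordinates $([E_0],a)$. Proposition~\ref{33} again gives the assertion.

\medskip
{\bf Case 3}. $X$ is arbitrary.

Contracting curves in the fibres leads to a Hirzebruch surface. Elementary transformations at general points turn this surface into $\mP^1\times\mP^1$. So, after blowing up general points, $X$ becomes an iterated blow-up of $\mP^1\times\mP^1$ over $\mP^1$. Pullback under such a blow-up preserves $h$, and it preserves the prioritary condition by the projection formula. By the construction in Case 2 with $a=0$, it identifies our component birationally with a component on the blow-up. Cases 1 and 2 complete the proof.
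\end{proof}

Now take a component of the moduli space in Theorem~\ref{surf}. The corresponding stack of stable sheaves is a gerbe over it, and is open in a component of the stack of prioritary sheaves. Stable sheaves have only scalar endomorphisms. Therefore the standard stack given by Lemma~\ref{51} consists of a single block, which has rank $h$ and scalar algebra.

If $h=1$, this block is of type I or II, and its function field is rational. If $h\ge2$, it is of type III, and its function field is $L_h(t_1,\dots,t_e)$ for some $e$. The dimension of the moduli space is
$$
 1-\chi(v,v)=1-h^2\chi(v/h,v/h).
$$
This number is congruent to $1$ modulo $h^2$, and it is at least $h^2-h+1>1$ by \eqref{e3}. So it is at least $h^2+1$, that is, $e\ge h$. By \eqref{e3}, the field is rational over $C_h$. \qed

\end{document}
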